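\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Scan}{\operatorname{Scan}}

\title{The Adaptive Complexity of the Minimum Cost\\ Submodular Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum cost submodular cover problem (MinSMC) asks for a cheapest subset of an $m$-element ground set on which an integer-valued monotone submodular function $f$ reaches a target $k$. Let $d=\min\{\max_v f(v),k\}$, and let $H(d)$ be the $d$-th harmonic number. For every constant $\eps\in(0,\frac15]$, we give a randomized $(1+\eps)H(d)$-approximation algorithm with $O\big(\frac{\log d}{\log\log d}\cdot\frac{\log m}{\log\log (md)}\big)$ adaptive rounds. We prove that this is optimal up to a constant factor for all $2\le d\le 2^{m^{1/5}}$, even with unit costs. The previous bound, due to Ran, Zhang and Tang, was $O(\log(km)\log k\,(\log m+\log\log(mk)))$. More generally, we show that a ratio $\alpha$ between $(1+\eps)H(d)$ and $(1-\eps)d$ takes $\Theta\big(\frac{\log d}{\log\alpha}\cdot\frac{\log m}{\log(\alpha\log m)}\big)$ rounds, provided that $\alpha\log^3d\le m^{1-\eps}$. Our method also gives a $(1-1/e-\eps)$-approximation for monotone submodular maximization under a cardinality constraint in $O(\eps^{-1}\log m/\log\log m)$ rounds, which matches the lower bound of Balkanski and Singer for constant $\eps$.
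\end{abstract}

\noindent\textbf{Keywords:} submodular cover; adaptive complexity; parallel algorithm; lower bound.

\section{Introduction}

Many selection tasks, data summarization among them, call for the cheapest collection of items whose utility meets a given requirement. When the utility has diminishing returns, this is the \emph{minimum cost submodular cover} problem (MinSMC). An instance consists of a set $V$ of $m$ elements with positive costs $c(v)$, a monotone submodular function $f\colon 2^V\to\mathbb Z_{\ge0}$ with $f(\emptyset)=0$, and a positive integer $k\le f(V)$. We must minimize $c(A)=\sum_{v\in A}c(v)$ subject to $f(A)\ge k$. Write $\Delta=\max_v f(v)$ and $d=\min\{\Delta,k\}$. Wolsey \cite{Wolsey} proved that the greedy algorithm has approximation ratio $H(d)=\sum_{i=1}^d1/i$.

The greedy algorithm may spend one round of queries on every element that it selects. Ran, Zhang and Tang \cite{RZT} obtained almost the same ratio in parallel. Their algorithm has ratio $H(d)/(1-5\eps)$ with probability at least $1-3\eps$, and uses $O(\eps^{-4}\log(km)\log k\,(\log m+\log\log(mk)))$ adaptive rounds. They asked whether fewer rounds suffice. We answer this question by finding the optimal number of rounds.

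\subsection{Related Works}

Adaptive complexity was introduced by Balkanski and Singer \cite{BS} for monotone submodular maximization under a cardinality constraint. They showed that any constant approximation for that problem needs $\Omega(\log m/\log\log m)$ rounds. The ratio $1-1/e-\eps$ is attainable in $O(\eps^{-2}\log m)$ rounds \cite{BRS,CQ,EN,FMZ}, and Li, Liu and Vondr\'ak \cite{LLV} proved that the number of rounds must grow as $\eps\to0$. For MinSMC with unit costs, Fahrbach, Mirrokni and Zadimoghaddam \cite{FMZ} obtained ratio $O(\log k)$ in $O(\log k\log(m\log k))$ rounds. To our knowledge, \cite{RZT} has the best earlier bound for ratios close to $H(d)$. Parallel algorithms for set cover, where the input is explicit, appear in \cite{Berger,RV,BPT}. Work on stochastic submodular cover \cite{AAK,GGN} counts rounds of observing random items, which is a different resource. Table~\ref{tab} compares the bounds for MinSMC.

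\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcc}
\hline
\textbf{Reference}&\textbf{Ratio}&\textbf{Adaptive rounds}\\
\hline
Wolsey \cite{Wolsey}&$H(d)$&up to $m$\\
Fahrbach et al.\ \cite{FMZ} (unit costs)&$O(\log k)$&$O(\log k\log(m\log k))$\\
Ran et al.\ \cite{RZT}&$(1+\eps)H(d)$&$O(\log(km)\log k\,(\log m+\log\log(mk)))$\\
\textbf{Corollary \ref{cor:main}}&$(1+\eps)H(d)$&$\Theta\big(\frac{\log d}{\log\log d}\cdot\frac{\log m}{\log\log(md)}\big)$\\
\textbf{Theorems \ref{thm:upper} and \ref{thm:lower}}&$\alpha$&$\Theta\big(\frac{\log d}{\log\alpha}\cdot\frac{\log m}{\log(\alpha\log m)}\big)$\\
\hline
\end{tabular}
\caption{Bounds for MinSMC with constant $\eps$. The last two rows hold in the ranges given in the abstract.}\label{tab}
\end{table}

\subsection{Our contributions and technical overview}

Logarithms are natural unless a base is shown, and $\log\log d$ stands for $\max\{1,\log\log d\}$ in asymptotic bounds. Put
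\[
\cR=\cR(m,d,\alpha)=\frac{\log d}{\log\alpha}\cdot\frac{\log m}{\log(\alpha\log m)} .
\]
We prove the following results.
\begin{itemize}
\item For $(1+\eps)H(d)\le\alpha<\min\{d,m\}$, an $\alpha$-approximation can be found with high probability in $O(\cR)$ rounds, for arbitrary costs. For $\alpha\ge\min\{d,m\}$, one round suffices (Theorem~\ref{thm:upper}).
\item For $H(d)\le\alpha\le(1-\eps)d$ and $\alpha\log^3d\le m^{1-\eps}$, every algorithm needs $\Omega(\cR)$ rounds, even with unit costs and $2^{m^{\eps/3}}$ queries (Theorem~\ref{thm:lower}).
\item Monotone submodular maximization under a cardinality constraint has a $(1-1/e-\eps)$-approximation in $O(\eps^{-1}\log m/\log\log m)$ rounds (Theorem~\ref{thm:max}).
\end{itemize}
For example, if $d$ and $k$ are both $m^{\Theta(1)}$, the $O(\log^3m)$ bound of \cite{RZT} becomes $\Theta((\log m/\log\log m)^2)$. For constant $d\ge2$ the answer is $\Theta(\log m/\log\log m)$.

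\medskip\noindent\textbf{The main ideas.}
The algorithm raises a price $\pi$ per unit of coverage and buys elements that are worth their cost at that price. It finds them by sampling according to weights. If the elements that remain worth buying after a sample carry much weight, then the sample itself contains many good purchases. If they carry little weight, we multiply their weights by a large factor $K$. This can happen to a given element only about $\log m/\log K$ times, and $K$ can be a power of $\log m$. This is a form of Clarkson's iterative reweighting \cite{Clarkson}. Steps of polylogarithmic size were used to gain a $\log\log$ factor in distributed algorithms by Bar-Yehuda et al.\ \cite{BCGS}, and our scan of a sample is related to adaptive sequencing \cite{BRSmatroid}.

A second saving comes from keeping the weights while the price rises. We do not wait for all good elements to be found before raising the price. An element of the optimum may then be found late, but we show that these delays cost only a small fraction of $\alpha$ times the optimum. When $\alpha$ exceeds a fixed power of $\log m$, we use another algorithm. It combines sample-and-prune filtering \cite{KMVV} with multiplicative updates in the spirit of the \textsc{LearnOrCover} method of Gupta, Kehne and Levin \cite{GKL}. A shifting argument, as in \cite{HM}, removes the dependence on the range of the costs.

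The lower bound uses hidden layers, as do those of \cite{KUW,BS,LLV}. Our instance has about $\log d/\log\alpha$ independent chains of nested sets. One round reveals only one new set, and each chain is invisible until the previous chain has been learned. The number of chains and their length therefore multiply.

Section~\ref{sec:window} treats a bounded range of prices, and Section~\ref{sec:general} treats arbitrary costs. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:end} discusses maximization and the remaining questions.

\section{Parallel Algorithms and Analysis for a Window of Prices}\label{sec:window}

\subsection{Preliminaries}

For a set function $h$, write $h_S(A)=h(S\cup A)-h(S)$. The function $g=\min\{f,k\}$ is monotone and submodular, it satisfies $g(v)\le d$, and $A$ is feasible exactly when $g(A)=k$. One round of queries finds $d$, so we regard it as known. Any integer upper bound on $\max_vg(v)$ can play the role of $d$ below.

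\begin{definition}[Adaptive round \cite{BS}]
An algorithm has $r$ \emph{adaptive rounds} if it submits its value queries in $r$ batches, each chosen using only the answers to earlier batches and its own random bits. Unless stated otherwise, the batches have polynomial size.
\end{definition}

Throughout this section, $m\ge3$, $d\ge2$, $\eps\in(0,\frac15]$ is a constant, and
\[
(1+\eps)H(d)\le\alpha<\min\{d,m\},\qquad s=\lceil200/\eps\rceil,\qquad\delta=1/s\le10^{-3},\qquad\Lambda=(s+1)\log d .
\]
Since $\log d\le H(d)\le\alpha$, we have $\Lambda\le2\alpha/\delta$.

\begin{definition}[Window instance]
A \emph{window instance} $(V',h,c,q)$ has a ground set $V'$ with $|V'|\le m$, an integer-valued monotone submodular function $h$ with $h(\emptyset)=0$ and $h(v)\le d$, and costs $c(v)\ge q>0$. Put
\[
\bar\pi=qd^s,\qquad\rho(S)=h(V')-h(S),\qquad\Phi(S)=c(S)+\bar\pi\rho(S).
\]
The goal is to minimize $\Phi$. We write $O$ for a minimizer and $P=\Phi(O)$.
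\end{definition}

Thus each uncovered unit is charged the penalty $\bar\pi$. Note that $\bar\pi e^{-\Lambda}=q/d$.

Order $V$ by nondecreasing cost, and let $R_{<v}$ denote the set of elements of $R$ that precede $v$. The sets $A$ and $C$ in the next lemma can each be computed in one round.

\begin{lemma}\label{lem:scan}
Let $h$ be monotone and submodular, let $S,R$ be sets, and let $\pi>0$.
\begin{enumerate}
\item[(a)] Let $A=\{v\in R:\pi h_{S\cup R_{<v}}(v)\ge c(v)\}$. Then $\pi h_{S\cup A_{<v}}(v)\ge c(v)$ for all $v\in A$, and so $c(A)\le\pi h_S(A)$. Moreover, $\pi h_{S\cup A}(R)\le c(R)$.
\item[(b)] If $h$ is integer-valued, then $C=\Scan_h(S,R):=\{v\in R:h_{S\cup R_{<v}}(v)>0\}$ satisfies $|C|\le h_S(R)=h_S(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion of (a) follows from $A_{<v}\subseteq R_{<v}$. For the last one,
\[
h_{S\cup A}(R)=\sum_{v\in R\setminus A}h_{S\cup A\cup R_{<v}}(v)\le\sum_{v\in R\setminus A}h_{S\cup R_{<v}}(v)\le c(R)/\pi .
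\]
For (b), $h_S(R)=\sum_{v\in C}h_{S\cup R_{<v}}(v)$. This sum is at least $|C|$ and at most $h_S(C)\le h_S(R)$.
\end{proof}

For $o\in O$, define the \emph{share} $y_o(S)=h_{S\cup O_{<o}}(o)$. It is nonincreasing in $S$, and $0\le y_o(S)\le h_S(o)$. The shares sum to $h_S(O)$, so
\begin{align}
\rho(S)&=\rho(S\cup O)+h_S(O)\le\rho(O)+\sum_{o\in O}y_o(S),\label{eq:res}\\
\sum_{o\in O}\big(y_o(S)-y_o(S\cup R)\big)&=h_S(O)-h_{S\cup R}(O)=h_S(R)-h_{S\cup O}(R)\le h_S(R).\label{eq:loss}
\end{align}

\subsection{Outline of the Algorithms}

For a window instance, we aim at a set $S$ with
\begin{equation}\label{eq:goal}
\Phi(S)\le\big(H(d)+150\delta\alpha\big)P .
\end{equation}
We assume for now that we are given a number $B$ with $0<P\le B\le2P$. Section~\ref{sec:general} tries all relevant values in parallel. If $\alpha\le s^6\log^4m$, we use Algorithm~\ref{alg:reweight}, which repeatedly calls Algorithm~\ref{alg:stage}. Otherwise we use Algorithm~\ref{alg:sweep}. In both cases the price rises from at most $q/d$ to $\bar\pi$.

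\subsection{Design of Algorithm \ref{alg:reweight}}

Set
\[
K=e^2(\log m)^{1/4},\qquad N=\lceil2\log m/\log K\rceil .
\]
A \emph{stage} (Algorithm~\ref{alg:stage}) works at a fixed price $\pi$ and modifies the current solution $S$ and the weights $w$. Each iteration draws a sample $R$ of expected cost at most $b$ and buys only its efficient part $A$. It also computes the set $U$ of elements that would still be worth buying after all of $R$. An iteration takes one round and $O(m)$ queries.

\begin{algorithm}[ht]
\caption{Stage$(\pi,b,\mu)$}\label{alg:stage}
\begin{algorithmic}[1]
\Repeat
\State form $R$ by including each $v\in V'$ independently with probability $p_v=\min\big\{1,\frac{b\,w_v}{c(v)\,w(V')}\big\}$
\State $A\gets\{v\in R:\pi h_{S\cup R_{<v}}(v)\ge c(v)\}$ and $U\gets\{v\in V':\pi h_{S\cup R}(v)\ge c(v)\}$
\State $S\gets S\cup A$
\Until{$c(R)\le2b$ and $w(U)\le w(V')/(\mu K)$}
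\State $w_v\gets Kw_v$ for all $v\in U$\Comment{these elements are \emph{promoted}}
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:reweight} runs one stage at each price. Its parameters are
\[
\Gamma=\min\{\alpha,K\}^{\delta},\quad\eta=\frac{\log\Gamma}{3N},\quad T=\Big\lceil\frac\Lambda\eta\Big\rceil,\quad\mu=\Big\lceil\frac{\Gamma}{\delta^2}\Big\rceil,\quad b=\frac{\delta^2\alpha B}{\Gamma\Lambda},\quad\pi_j=\bar\pi e^{(j-T)\eta}\ \ (j\in\mathbb Z).
\]
Since $\log K\le2\sqrt{\log m}$, we have $\log K\le2N$ and hence $\eta\le\delta$. We also have $\eta T\le2\Lambda$, $\pi_0\le q/d$, and $\Gamma\log\Gamma\le\delta\alpha^\delta\log\alpha\le\delta\alpha$.

\begin{algorithm}[ht]
\caption{Reweight$(V',h,c,q,B)$}\label{alg:reweight}
\begin{algorithmic}[1]
\State $S\gets\emptyset$
\For{$j=1,\dots,T$}
\State if $\mu N$ divides $j-1$, set $w_v\gets1$ for all $v$\Comment{a new \emph{epoch} begins}
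\State Stage$(\pi_j,b,\mu)$
\EndFor
\State \Return $S$
\end{algorithmic}
\end{algorithm}

\subsection{Performance analysis}

The first three lemmas hold for any $b>0$, any integer $\mu\ge1$ and any set $O$. They do not require $h$ to be integer-valued. The first one pays for long stages with the cost of the elements bought.

\begin{lemma}\label{lem:rounds}
A sequence of $T$ stages with common parameters $b,\mu$ ends almost surely. Its expected number of rounds is at most $2T+(2\mu K/b)\,\E[c(S)]$, where $S$ is the final set.
\end{lemma}
\begin{proof}
Condition on the history before an iteration. If $p_v=1$, then $v\in R$ and so $v\notin U$. Otherwise, since $R_{<v}$ is independent of the event $v\in R$,
\[
\Pr[v\in A]=p_v\Pr[\pi h_{S\cup R_{<v}}(v)\ge c(v)]\ge p_v\Pr[v\in U].
\]
Multiplying by $c(v)$ and summing gives $\E[c(A)]\ge b\,\E[w(U)]/w(V')$. Also $\E[c(R)]\le b$. Two applications of Markov's inequality yield
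\[
1\le\Pr[\text{this iteration ends the stage}]+\tfrac12+(\mu K/b)\,\E[c(A)] .
\]
Sum this over all iterations that take place, and take expectations. At most $T$ iterations end a stage, and the sets $A$ are disjoint. This gives the bound, which is finite because $c(S)\le c(V')$.
\end{proof}

\begin{lemma}\label{lem:promote}
In $\mu N$ consecutive stages that start from $w\equiv1$, each element is promoted at most $N$ times.
\end{lemma}
\begin{proof}
A stage multiplies $w(V')$ by at most $1+1/\mu$, so $w(V')\le me^N$ throughout. An element promoted $\nu$ times has weight $K^\nu$. As $\log K\ge2$, we get $\nu\le(\log m+N)/\log K\le N$.
\end{proof}

\begin{lemma}\label{lem:blocked}
If a stage at price $\pi$ ends with the set $S$ and promotes $U$, then
\[
\sum_{o\in O\setminus U}\max\{0,\pi y_o(S)-c(o)\}\le2b .
\]
\end{lemma}
\begin{proof}
Let $R$ be the last sample. For $o\notin U$ we have $\pi y_o(S\cup R)\le\pi h_{S\cup R}(o)<c(o)$. Hence the sum is at most $\pi\sum_{o\in O}(y_o(S)-y_o(S\cup R))$. By \eqref{eq:loss} and Lemma~\ref{lem:scan}(a), this is at most $\pi h_S(R)\le c(R)\le2b$.
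\end{proof}

\begin{theorem}\label{thm:small}
The output of Algorithm~\ref{alg:reweight} always satisfies \eqref{eq:goal}. If $\alpha\le s^6\log^4m$, its expected number of rounds is $O(\cR)$.
\end{theorem}
\begin{proof}
Let $S_j$ be the set after stage $j$, and let $S_j=\emptyset$ for $j\le0$. By Lemma~\ref{lem:scan}(a), stage $j$ costs at most $\pi_j(\rho(S_{j-1})-\rho(S_j))$. Summation by parts and \eqref{eq:res} give
\begin{equation}\label{eq:abel}
\Phi(S_T)\le\sum_{j<T}(\pi_{j+1}-\pi_j)\rho(S_j)\le\bar\pi\rho(O)+\sum_{o\in O}\sum_{j<T}(\pi_{j+1}-\pi_j)\,y_o(S_j),
\end{equation}
where $j$ ranges over all integers below $T$.

Put $z_{o,j}=\pi_jy_o(S_j)$. Call $j\le T$ \emph{light} for $o$ if $z_{o,j}\le(1+\delta)c(o)$, and \emph{heavy} otherwise. Every $j\le0$ is light, because $\pi_0d\le q$. Call $j$ \emph{bad} for $o$ if it is heavy and $o$ is not promoted in stage $j$. Let $Z_o$ be the sum of $z_{o,j}$ over the bad $j$.

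\medskip\noindent\textbf{Claim 1.} The light terms of $o$ in \eqref{eq:abel} sum to at most $(1+3\delta)H(d)c(o)$.

Put $a=(1+\delta)e^\eta c(o)\le(1+3\delta)c(o)$. Let $j$ be light and $\pi\in[\pi_j,\pi_{j+1}]$. Since shares are integers, $y_o(S_j)\le\min\{d,\lfloor a/\pi\rfloor\}$. The claim follows from $\int_0^\infty\min\{d,\lfloor a/\pi\rfloor\}\,\mathrm d\pi=aH(d)$.

\medskip\noindent\textbf{Claim 2.} $\sum_{o\in O}Z_o\le4bT/\delta$.

If $j$ is heavy for $o$, then $z_{o,j}-c(o)\ge\delta z_{o,j}/2$. Apply Lemma~\ref{lem:blocked} to each stage.

\medskip\noindent\textbf{Claim 3.} The sum of $z_{o,j}$ over the stages that promote $o$ is at most $2\Gamma(N+T/\mu)c(o)+3\Gamma Z_o$.

Fix such a stage $j$. The indices $j-3N,\dots,j-1$ meet at most two epochs, since $\mu\ge3$. By Lemma~\ref{lem:promote}, at least $N$ of these indices $i$ do not promote $o$, where we count the indices $i\le0$ among them. Each such $i$ is light or bad. It also satisfies $z_{o,j}\le e^{3N\eta}z_{o,i}=\Gamma z_{o,i}$, because shares do not increase. Averaging over $N$ of them gives
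\[
z_{o,j}\le2\Gamma c(o)+\frac\Gamma N\sum_{\substack{j-3N\le i<j\\ i\text{ bad for }o}}z_{o,i}.
\]
By Lemma~\ref{lem:promote}, at most $N\lceil T/(\mu N)\rceil\le N+T/\mu$ stages promote $o$. Each bad index occurs in the sum for at most $3N$ values of $j$. This proves the claim.

\medskip
Every heavy index is bad or promotes $o$, and $\pi_{j+1}-\pi_j\le2\eta\pi_j$. By Claims 2 and 3, all heavy terms in \eqref{eq:abel} together are at most
\begin{align*}
2\eta\Big[2\Gamma\Big(N+\frac T\mu\Big)c(O)+4\Gamma\cdot\frac{4bT}\delta\Big]
&\le\frac43\Gamma\log\Gamma\cdot P+\frac{8\Gamma\Lambda}\mu P+\frac{64\Gamma\Lambda b}\delta\\
&\le(2+16+128)\,\delta\alpha P .
\end{align*}
By Claim 1, the remaining terms are at most $(H(d)+3\delta\alpha)P$. This proves \eqref{eq:goal}.

In particular $c(S_T)\le2\alpha B$. By Lemma~\ref{lem:rounds} and $\Gamma^2\le K$, the expected number of rounds is at most
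\[
2T+\frac{4\mu K\Gamma\Lambda}{\delta^2}\le2T+\frac{8K^2\Lambda}{\delta^4}=O\Big(\frac{\log d}{\log\min\{\alpha,K\}}\cdot\frac{\log m}{\log K}\Big).
\]
The last step uses $K^2=O(\sqrt{\log m})=O(N/\log K)$. If $\alpha\le s^6\log^4m$, then $\log\alpha=O(\log\min\{\alpha,K\})$ and $\log(\alpha\log m)=O(\log K)$. The bound is then $O(\cR)$.
\end{proof}

\subsection{An algorithm for large ratios}

Now suppose that $\alpha>s^6\log^4m$. In this range we raise the price by a factor $\alpha^{1/4}$ within a single round. Set
\begin{gather*}
\gamma=\alpha^{1/4},\qquad\ell=\log\gamma,\qquad M=\lceil\log m/\ell\rceil,\qquad Q=(M\gamma+1)/\delta,\qquad\kappa=\delta/(Q\gamma),\\
J=\lceil\Lambda/\ell\rceil,\qquad\xi=\kappa/(m(J+1)),\qquad\pi_j=\bar\pi\gamma^{j-J}.
\end{gather*}
Algorithm~\ref{alg:sweep} has $J$ phases. A phase first \emph{purges} the elements that are far too good for the current price. It then \emph{sweeps} through a range of prices, buying each element $v$ at a random rate $x_v$. Finally it raises or lowers $x_v$ according to how useful $v$ would have been during the sweep.

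\begin{algorithm}[ht]
\caption{Sweep$(V',h,c,q,B)$}\label{alg:sweep}
\begin{algorithmic}[1]
\State $V''\gets\{v\in V':c(v)\le B\}$; $S\gets\emptyset$; make every $v\in V''$ \emph{live}, with $x_v\gets\xi$
\For{$j=1,\dots,J$}
\State $r\gets\rho(S)$; let $X(S)$ denote $\{v\in V'':\pi_{j-1}h_S(v)>Qc(v)\}$\label{ln:p1}
\For{$i=1,\dots,M$}
\State $X\gets X(S)$; add each $v\in X$ to $S$ independently with probability $\min\big\{1,\frac{\gamma\pi_{j-1}r}{Q\,c(X)}\big\}$
\EndFor
\State $S\gets S\cup X(S)$\label{ln:p2}
\State for each live $v$, draw an independent Poisson process on $(\pi_{j-1},\pi_j]$ with intensity $x_v\,\mathrm d\pi/\pi$
\State for $\pi\in(\pi_{j-1},\pi_j]$, let $S(\pi)$ be $S$ together with all $v$ that have a point in $(\pi_{j-1},\pi]$
\State $S\gets S(\pi_j)$
\ForAll{live $v$}
\State $G_v\gets c(v)^{-1}\int_{\pi_{j-1}}^{\pi_j}h_{S(\pi)}(v)\,\mathrm d\pi$ and $x_v\gets x_v\big(1+\kappa(G_v-\ell)\big)+\xi$\label{ln:upd}
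\State if $x_v\ge1$, add $v$ to $S$ and \emph{retire} it, so that it is no longer live
\EndFor
\EndFor
\State \Return $S$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:large}
If $\alpha>s^6\log^4m$, then Algorithm~\ref{alg:sweep} uses $O(\cR)$ rounds, and its output satisfies \eqref{eq:goal} with probability at least $\delta$.
\end{theorem}

Appendix~\ref{app:large} contains the proof.

\section{From Windows to Arbitrary Costs}\label{sec:general}

We first remove the need to know $B$. If $h(V')=0$, then $\emptyset$ is optimal for the window instance. Otherwise $q\le P\le\Phi(\emptyset)\le mqd^{s+1}$. Hence one of the values $B=2^iq$ with $0\le i\le\lceil\log_2(md^{s+1})\rceil$ lies in $[P,2P]$. There are polynomially many such values, because $\log d\le\alpha<m$.

For each value, run $\lceil3s\log(ms)\rceil$ independent copies of the appropriate algorithm in parallel. Abort any copy of Algorithm~\ref{alg:reweight} that exceeds twice the bound on its expected number of rounds. Among the outputs and $\emptyset$, keep a set with the least value of $\Phi$. By Theorems~\ref{thm:small} and~\ref{thm:large}, this procedure takes $O(\cR)$ rounds and achieves \eqref{eq:goal} with probability at least $1-(ms)^{-3}$. We call it \textsc{Window}.

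Algorithm~\ref{alg:main} cuts the cost axis into windows and solves them all at once. Each window treats all cheaper elements as already bought.

\begin{algorithm}[ht]
\caption{Cover$(V,g,c,k,\alpha,\eps)$}\label{alg:main}
\begin{algorithmic}[1]
\State if $\alpha\ge\min\{d,m\}$, \Return $\Scan_g(\emptyset,V)$
\ForAll{$a\in\{0,\dots,s-1\}$ in parallel}
\State for $i\in\mathbb Z$, let $q_i=d^{a+is}$ and $W_i=\{v:c(v)\le q_i\}$
\ForAll{$i$ with $W_{i+1}\ne W_i$ in parallel}
\State $S_i\gets\textsc{Window}(V\setminus W_i,\,g_{W_i},\,c,\,q_i)$
\State $C_i\gets\Scan_g(W_i\cup S_i,\,W_{i+1}\setminus W_i)$
\EndFor
\State $F_a\gets\bigcup_i(S_i\cup C_i)$
\EndFor
\State \Return a cheapest $F_a$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Let $\eps\in(0,\frac15]$ be a constant, let $m\ge3$, and let $\alpha\ge(1+\eps)H(d)$. Algorithm~\ref{alg:main} always returns a feasible solution of the MinSMC instance. With probability at least $1-m^{-2}$, this solution is $\alpha$-approximate. The algorithm uses one round if $\alpha\ge\min\{d,m\}$, and otherwise it uses
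\[
O\Big(\frac{\log d}{\log\alpha}\cdot\frac{\log m}{\log(\alpha\log m)}\Big)
\]
rounds. The hidden constant is polynomial in $1/\eps$.
\end{theorem}
\begin{proof}
Let $A^*$ be an optimal solution. Suppose first that $\alpha\ge\min\{d,m\}$. The set $C=\Scan_g(\emptyset,V)$ is feasible by Lemma~\ref{lem:scan}(b). For $x\ge0$, let $n_x$ be the number of elements of $A^*$ that cost more than $x$. By the same lemma, the number of elements of $C$ that cost more than $x$ is at most $k-g(\{v:c(v)\le x\})\le dn_x$. This number is also at most $m$, so it is at most $\min\{d,m\}n_x$. Integrating over $x$ gives $c(C)\le\min\{d,m\}c(A^*)$.

Now let $\alpha<\min\{d,m\}$, which implies $d\ge2$. There are at most $ms$ calls of \textsc{Window}, all in parallel. So the round bound holds, and with probability at least $1-m^{-2}$ every call achieves \eqref{eq:goal}.

\emph{Feasibility.} By Lemma~\ref{lem:scan}(b), $W_{i+1}$ has zero marginal value over $W_i\cup S_i\cup C_i$. By submodularity, $g(F_a\cup W_{i+1})=g(F_a\cup W_i)$ for all $i$. Since $W_i$ runs from $\emptyset$ to $V$, we get $g(F_a)=g(V)=k$.

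\emph{Cost.} Fix $a$, and let $\rho_i,\Phi_i,P_i$ refer to window $i$, whose penalty is $q_{i+1}$. Lemma~\ref{lem:scan}(b) gives $|C_i|\le\rho_i(S_i)$. Each element of $C_i$ costs at most $q_{i+1}$, so $c(S_i\cup C_i)\le\Phi_i(S_i)$. Therefore
\[
c(F_a)\le\big(H(d)+150\delta\alpha\big)\sum_iP_i .
\]
To bound $P_i$, buy the elements of $A^*\setminus W_i$ that cost at most $dq_{i+1}$. Each omitted element leaves at most $d$ units uncovered. Thus $P_i\le\sum_{o\in A^*\setminus W_i}\min\{c(o),dq_{i+1}\}$, and
\[
\sum_iP_i\le c(A^*)+\sum_{o\in A^*}\ \sum_{i:\,q_{i+1}<c(o)}\min\{c(o),dq_{i+1}\}.
\]
As $a$ and $i$ vary, $q_{i+1}$ takes each value $d^t$, $t\in\mathbb Z$, exactly once. Moreover,
\[
\sum_{t:\,d^t<c(o)}\min\{c(o),d^{t+1}\}\le c(o)\big(1+1+d^{-1}+d^{-2}+\cdots\big)\le3c(o).
\]
Averaging over $a$, some shift has $\sum_iP_i\le(1+3\delta)c(A^*)$. The approximation ratio is therefore at most
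\[
(1+3\delta)\big(H(d)+150\delta\alpha\big)\le H(d)+154\delta\alpha\le\frac{\alpha}{1+\eps}+0.77\eps\alpha\le\alpha .\qedhere
\]
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

\subsection{Design of the hard instance}

Fix a constant $\eps\in(0,1)$. Let $m$ be large, let $d\ge2$ be an integer, and assume that
\begin{equation}\label{eq:range}
H(d)\le\alpha\le(1-\eps)d,\qquad\alpha\log^3d\le m^{1-\eps}.
\end{equation}
The parameters below are independent of those in Section~\ref{sec:window}.

Put $Q_j=\lceil\alpha j/(1-\eps)\rceil\ge2$. Let $L$ be the largest positive integer with $Q_L^L\le d$, and put $Q=Q_L$. Such an integer exists because $Q_1\le d$. We have $L\le\log_2d\le2\alpha$, so $Q_{L+1}=O(\alpha^2)$. Since $Q_{L+1}^{L+1}>d$, it follows that $L=\Omega(\log d/\log\alpha)$.

Next put $a=\lceil1/\eps\rceil$, $t=\lceil m^{\eps/2}\rceil$, $n_i=aL(i+1)t$ and $D_i=6aQL(i+1)$. Let $r$ be the largest positive integer with $n_rD_r^r\le m$, and put $n=n_r$ and $D=D_r$. Such an integer exists because $n_1D_1=O(\alpha L^3t)=O(m^{1-\eps/2})$. We have $r\le\log_2m$, so $D_{r+1}=O(\alpha^3\log m)$. Since $n_{r+1}\le D_{r+1}t$, the maximality of $r$ gives $D_{r+1}^{r+2}>m/t\ge\sqrt m/2$. Hence $r=\Omega(\log m/\log(\alpha\log m))$, and
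\begin{equation}\label{eq:Lr}
Lr=\Omega(\cR).
\end{equation}

Independently for each $j=1,\dots,L$, choose a chain $V=X_{j,0}\supset X_{j,1}\supset\dots\supset X_{j,r}$. For $i\ge1$, the set $X_{j,i}$ is a uniformly random subset of $X_{j,i-1}$ of size $nD^{r-i}$. Put $k=Q^Ln$ and $u_j=Q\big(n-(j-1)(r+1)t\big)$, and define
\begin{align*}
\psi_j(S)&=\min_{0\le i\le r}\big(it+|S\cap X_{j,i}|\big),\\
\phi_j(S)&=Q^{L-j}\big(u_j-|S|-(Q-1)\psi_j(S)\big),\\
f(S)&=k-\max\{0,\phi_1(S),\dots,\phi_L(S)\}.
\end{align*}
All costs equal $1$, and the target is $k$.

\subsection{Analysis of the hard instance}

\begin{lemma}\label{lem:valid}
The function $f$ is integer-valued, monotone and submodular, with $f(\emptyset)=0$ and $f(v)\le d$ for all $v$. The optimal cost is at most $Ln$.
\end{lemma}
\begin{proof}
We use a standard fact (see \cite{Lovasz}): if $f_1,\dots,f_p$ are monotone and submodular, and $f_i-f_j$ is nondecreasing whenever $i<j$, then $\min_if_i$ is monotone and submodular. Indeed, suppose that the minimum is attained by $f_i$ at $A$ and by $f_j$ at $A'$, where $i\le j$ without loss of generality. Then
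\[
f_i(A)-f_i(A\cap A')\ge f_j(A)-f_j(A\cap A')\ge f_j(A\cup A')-f_j(A'),
\]
which gives the submodular inequality.

The chains are nested, so the fact applies to each $\psi_j$. The marginals of $\psi_j$ are $0$ or $1$. Thus $k-\phi_j$ is submodular, and the marginal of any new element is $Q^{L-j}$ or $Q^{L-j+1}$. The fact therefore applies to the sequence $k-\phi_1,\dots,k-\phi_L,k$, whose minimum is $f$. We have $f(\emptyset)=k-Q^{L-1}u_1=0$ and $f(v)\le k-\phi_1(\{v\})\le Q^L\le d$.

Finally, $S=\bigcup_jX_{j,r}$ has $n\le|S|\le Ln$ and $\psi_j(S)\ge n$ for all $j$. Since $u_j\le Qn$, all $\phi_j(S)\le0$, and $S$ is feasible.
\end{proof}

Number the random sets by writing $Y_\tau=X_{j,i}$ for $\tau=(j-1)r+i$, where $1\le i\le r$. Define $f^\tau$ in the same way as $f$, but omit $\phi_{j+1},\dots,\phi_L$ and omit the terms of $\psi_j$ with index greater than $i$. Then $f^\tau$ depends only on $Y_1,\dots,Y_\tau$.

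\begin{lemma}\label{lem:hide}
Suppose that $|S|\ge Qn$ or $|S\cap Y_\tau|\le t$. Then $f(S)=f^\tau(S)$. If in addition $S$ is feasible, then $|S|>\alpha Ln$.
\end{lemma}
\begin{proof}
Note that $(1-\eps)Qn\ge\alpha Ln$. If $|S|\ge Qn$, then $f(S)=f^\tau(S)=k$ and both assertions hold.

Suppose that $|S\cap X_{j,i}|\le t$. The term of $\psi_j(S)$ with index $i$ is at most $(i+1)t$, so the later terms can be omitted. Also $\psi_j(S)\le(r+1)t$, which gives
\[
\phi_j(S)>Q^{L-j}(u_{j+1}-|S|).
\]
For $j'>j$ we have $\phi_{j'}(S)\le Q^{L-j'}(u_{j+1}-|S|)\le\max\{0,\phi_j(S)\}$. Hence $f(S)=f^\tau(S)$. If $S$ is feasible, then $\phi_j(S)\le0$, and so $|S|>u_{j+1}\ge u_{L+1}=(1-1/a)Qn\ge\alpha Ln$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every constant $\eps\in(0,1)$ there is $c_\eps>0$ with the following property. Let $m$ be sufficiently large, and let $d\ge2$ and $\alpha$ satisfy \eqref{eq:range}. Then there is a distribution over unit-cost MinSMC instances with $m$ elements and $\Delta\le d$ on which every randomized algorithm with at most $2^{m^{\eps/3}}$ queries and fewer than $c_\eps\cR(m,d,\alpha)$ rounds finds an $\alpha$-approximate solution with probability $o(1)$.
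\end{theorem}
\begin{proof}
By \eqref{eq:Lr}, it suffices to consider algorithms with $Lr-1$ rounds. Fix the algorithm's random bits. We may assume that it respects its limits on queries and rounds whatever answers it receives.

Simulate the algorithm, answering the queries of round $\tau$ by $f^\tau$. Regard its output as the only query of round $Lr$. By induction, the queries of round $\tau$ in the simulation are determined by $Y_1,\dots,Y_{\tau-1}$. Given these sets, $Y_\tau$ is a uniformly random subset, of density at most $1/D$, of its predecessor in the chain. So each query $S$ of round $\tau$ with $|S|<Qn$ satisfies
\[
\Pr\big[|S\cap Y_\tau|\ge t\mid Y_1,\dots,Y_{\tau-1}\big]\le\binom{Qn}{t}D^{-t}\le\Big(\frac{eQn}{tD}\Big)^t=\Big(\frac e6\Big)^t<2^{-t}.
\]
With probability at least $1-(2^{m^{\eps/3}}+1)2^{-t}=1-o(1)$, every query therefore meets the hypothesis of Lemma~\ref{lem:hide} for its round. In that event the simulation coincides with the real run on $f$. The output is then infeasible or costs more than $\alpha Ln$, while the optimum is at most $Ln$ by Lemma~\ref{lem:valid}.
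\end{proof}

\begin{corollary}\label{cor:main}
Let $\eps\in(0,\frac15]$ be a constant, and let $2\le d\le2^{m^{1/5}}$. Consider MinSMC instances with $m$ elements and $\min\{\Delta,k\}\le d$. The number of adaptive rounds that is necessary and sufficient to find a $(1+\eps)H(d)$-approximate solution with probability at least $2/3$ is
\[
\Theta\Big(\frac{\log d}{\log\log d}\cdot\frac{\log m}{\log\log(md)}\Big).
\]
The upper bound holds for every $d\ge2$.
\end{corollary}
\begin{proof}
For $\alpha=(1+\eps)H(d)$, the displayed quantity is $\Theta(\cR)$. It is $\Omega(1)$ for all $d\ge2$, so Theorem~\ref{thm:upper} gives the upper bound. For $d\ge2$ we have $\alpha\le1.2H(d)\le0.9d$. In the stated range, also $\alpha\log^3d=O(m^{4/5})$. Theorem~\ref{thm:lower} with the constant $1/10$ gives the lower bound.
\end{proof}

\section{Conclusion and Discussion}\label{sec:end}

We have determined how the number of adaptive rounds for MinSMC depends on the size of the ground set, on the largest singleton value and on the approximation ratio. Algorithm~\ref{alg:stage} also closes the gap between the lower bound of \cite{BS} and the upper bounds of \cite{BRS,CQ,EN,FMZ} for constant $\eps$.

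\begin{theorem}\label{thm:max}
Let $f\colon2^V\to\mathbb R_{\ge0}$ be monotone and submodular with $f(\emptyset)=0$, let $1\le n\le m$, and let $\eps\in(0,1)$. With probability at least $1-m^{-2}$, a $(1-1/e-\eps)$-approximation to $\max\{f(S):|S|\le n\}$ can be found in $O(\eps^{-1}\log m/\log\log m)$ rounds. The hidden constant is absolute.
\end{theorem}

Appendix~\ref{app:max} gives the proof.

Two questions are left open. First, our bounds for MinSMC are tight for constant $\eps$, but we have not determined the best dependence on $\eps$, nor the number of rounds needed for the ratio $H(d)$ itself. Second, the lower bound requires $\alpha\log^3d\le m^{1-\eps}$. Some restriction is necessary, since one round gives ratio $m$ however large $d$ is. We do not know the exact behavior between these two ranges.

\appendix

\section{Proof of Theorem \ref{thm:large}}\label{app:large}

\begin{proof}
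The purge (lines \ref{ln:p1}--\ref{ln:p2}) takes $M+1$ rounds. The sweep takes one round, since its at most $m+1$ distinct sets $S(\pi)$ are known before any of them is queried. The total is $J(M+2)$. This is $O(\cR)$ because $\log m\le\alpha<\min\{d,m\}$.

We record some estimates. We have $m>\alpha>s^6\ge10^{18}$, so $\ell\ge10$ and $M\gamma+1\le\gamma\log m$. Since $\log^2m\le\delta^3\sqrt\alpha$, it follows that
\[
1/\kappa\le\delta^{-2}\sqrt\alpha\log m\le\delta\alpha/\log m .
\]
Also $J+1\le m^2$, so $1/\xi\le m^4$. Consequently
\begin{equation}\label{eq:est}
\kappa^{-1}\log(2/\xi)\le5\delta\alpha,\qquad\gamma^2Q\le\alpha^2,\qquad\kappa\ell\le\delta .
\end{equation}
Note that $O\subseteq V''$ and $\pi_0\le q/d$. Set $S(\pi)=\emptyset$ for $\pi\le\pi_0$, and define
\[
I=\int_0^{\bar\pi}\rho(S(\pi))\,\mathrm d\pi,\qquad Y=\sum_{(v,\pi)}\pi\,h_{S(\pi^-)}(v),
\]
where the sum is over all Poisson points $\pi$ of all elements $v$. Let $S^{\rm out}$ be the output. The step function $\rho(S(\pi))$ is nonincreasing. Its integral equals $\bar\pi\rho(S(\bar\pi))$ plus the sum, over its jumps, of position times size. Hence
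\begin{equation}\label{eq:YI}
Y+\bar\pi\rho(S^{\rm out})\le I .
\end{equation}

\medskip\noindent\textbf{Claim 1.} The expected cost of all purges is at most $2\delta\,\E[I]$.

Condition on the history before phase $j$, and write $\pi=\pi_{j-1}$. Let $X_0\supseteq X_1\supseteq\dots\supseteq X_M$ be the successive values of $X(S)$. Each $v\in X_0$ has $c(v)<\pi r/Q$, so $c(X_0)\le m\pi r/Q$. Let $R$ be the sample drawn from $X_i\neq\emptyset$ with probability $p$, and condition on the history before it. If $p=1$, then $X_{i+1}=\emptyset$. Otherwise
\[
r\ge\E[h_S(R)]=p\sum_{v\in X_i}\E[h_{S\cup R_{<v}}(v)]\ge p\sum_{v\in X_i}\E[h_{S\cup R}(v)]\ge\frac{pQ}{\pi}\E[c(X_{i+1})].
\]
In both cases $\E[c(X_{i+1})]\le c(X_i)/\gamma$. The expected cost of this purge is therefore at most
\[
M\gamma\pi r/Q+\gamma^{-M}m\pi r/Q\le\delta\pi r .
\]
Finally, $\pi r\le2\int_{\pi/2}^{\pi}\rho(S(\pi'))\,\mathrm d\pi'$. These intervals are disjoint for different phases, and the claim follows.

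\medskip
After the purge in phase $j$, every $v\in V''$ has $\pi_{j-1}h_S(v)\le Qc(v)$. Thus $0\le\kappa G_v\le\kappa Q\gamma=\delta$, and all rates $x_v$ stay in $[\xi,2]$. For a phase $j$ at whose start $v$ is live, let $x_{v,j}$ be the rate used and let $G_{v,j}$ be the value of $G_v$. Sums over $j$ below range over these phases.

\medskip\noindent\textbf{Claim 2.} The expected cost of all sweeps and retirements is at most $\E[Y]+B$.

The set $S(\pi^-)$ is determined by what happens before price $\pi$. The compensation formula for Poisson processes therefore gives
\[
\E[Y]=\E\sum_v\sum_j\int_{\pi_{j-1}}^{\pi_j}\pi\,h_{S(\pi)}(v)\,x_{v,j}\frac{\mathrm d\pi}\pi=\E\sum_vc(v)\sum_jx_{v,j}G_{v,j}.
\]
Let $x_v^{\rm end}$ be the final rate of $v$. Summing the updates in line~\ref{ln:upd} gives
\[
\ell\sum_jx_{v,j}+\frac{x_v^{\rm end}}\kappa\le\sum_jx_{v,j}G_{v,j}+\frac{(J+1)\xi}\kappa=\sum_jx_{v,j}G_{v,j}+\frac1m .
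\]
The expected number of Poisson points of $v$ is $\E[\ell\sum_jx_{v,j}]$. If $v$ is retired, then $x_v^{\rm end}/\kappa\ge1$. Multiply the last inequality by $c(v)$, sum over $v$, and take expectations. Since $c(V'')\le mB$, the claim follows.

\medskip\noindent\textbf{Claim 3.} For every $o\in O$ and every outcome, $\int_0^{\bar\pi}h_{S(\pi)}(o)\,\mathrm d\pi\le(H(d)+10\delta\alpha)\,c(o)$.

Prices $\pi\le c(o)/d$ contribute at most $c(o)$, and they include $(0,\pi_0]$. Phases after the retirement of $o$ contribute nothing. Neither do phases with $\pi_{j-1}>Qc(o)$: after their purge, the marginal of $o$ is an integer less than $1$.

The remaining phases form an interval $\mathcal J$ on which $c(o)/d<\pi_j\le\gamma Qc(o)$. By \eqref{eq:est},
\[
\ell|\mathcal J|\le\log(d\gamma^2Q)\le\log d+2\log\alpha .
\]
In each phase $j\in\mathcal J$, the rate $x_o$ is multiplied by at least $(1+\kappa G_{o,j})(1-\kappa\ell)$. Its logarithm thus increases by at least $(1-\delta)\kappa G_{o,j}-(1+\delta)\kappa\ell$. The total increase is at most $\log(2/\xi)$, so
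\[
\sum_{j\in\mathcal J}G_{o,j}\le\frac{(1+\delta)\ell|\mathcal J|+\kappa^{-1}\log(2/\xi)}{1-\delta}\le(1+3\delta)(\log d+2\log\alpha)+6\delta\alpha .
\]
The claim follows from $(1+3\delta)\log d\le H(d)+3\delta\alpha$ and $1+3\log\alpha\le\delta\alpha$.

\medskip
By \eqref{eq:res} and Claim 3, $I\le(H(d)+10\delta\alpha)P$. By \eqref{eq:YI} and Claims 1 and 2,
\[
\E[\Phi(S^{\rm out})]\le(1+2\delta)\E[I]+B\le\big(H(d)+14\delta\alpha\big)P .
\]
Since $H(d)+150\delta\alpha\le2\alpha$, Markov's inequality shows that \eqref{eq:goal} fails with probability at most $1-\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:max}}\label{app:max}

\begin{proof}
We implement the decreasing-threshold greedy algorithm of \cite{BV} with Algorithm~\ref{alg:stage}. It suffices to obtain the ratio $1-1/e-O(\eps)$ for $\eps\le1/4$. Let $O$ be optimal, and put $F=f(O)$, which we may assume positive. Since $\max_vf(v)\le F\le n\max_vf(v)$, we can try $O(\log m)$ values in parallel and assume that we know $\nu\in[F,2F]$.

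Take $V'=V$, $h=\min\{f,\nu\}$, unit costs, $b=\eps n$ and $\mu=2$. Then $h\le f$ and $h(O)=F$. Use the prices $\pi_i=(1+\eps)^in/\nu$ for $i=0,\dots,i^*$, where $i^*$ is the least integer with $(1+\eps)^{i^*}\ge12$. Start from $S=\emptyset$. At each price, reset $w\equiv1$ and run $2N$ stages. Return the first $n$ elements inserted, or all of $S$ if there are fewer. Elements inserted in the same round are taken in the fixed order.

By Lemma~\ref{lem:scan}(a), $|S|\le\pi_{i^*}\nu\le15n$. By Lemma~\ref{lem:rounds}, the expected number of rounds is $O((N+K)/\eps)=O(\eps^{-1}\log m/\log\log m)$. Running $O(\log m)$ copies, and aborting each at twice this bound, gives the stated probability. We return the best output over all copies and all values of $\nu$.

Let $S_i$ be the set after the stages at price $\pi_i$. By Lemma~\ref{lem:promote}, each $o\in O$ is not promoted in at least $N$ of these $2N$ stages. Shares do not increase, so summing Lemma~\ref{lem:blocked} over the stages gives
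\[
N\sum_{o\in O}\max\{0,\pi_iy_o(S_i)-1\}\le4Nb .
\]
Consequently
\begin{equation}\label{eq:gap}
F-h(S_i)\le\sum_{o\in O}y_o(S_i)\le(1+4\eps)n/\pi_i .
\end{equation}
An element inserted at price $\pi_i$ has marginal at least $1/\pi_i$ over the set $S'$ of elements inserted before it, by Lemma~\ref{lem:scan}(a). This marginal is at least $(F-h(S'))/((1+6\eps)n)$. For $i\ge1$ this follows from \eqref{eq:gap} for $i-1$, and for $i=0$ it follows from $\nu\ge F$.

If at least $n$ elements are inserted, the first $n$ therefore have value at least $(1-e^{-1/(1+6\eps)})F=(1-1/e-O(\eps))F$. Otherwise the output is $S_{i^*}$, and \eqref{eq:gap} gives $F-h(S_{i^*})\le2\nu/12\le F/3<F/e$.
\end{proof}

\end{document}
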